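# Sharp Energy Thresholds for the Rigidity of Crossing Twins in a Three-Dimensional Four-Well Model of Geometrically Linear Elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the four-well model for the cubic-to-orthorhombic phase transition whose stress-free states are crossing twins, with surface energy of strength $\eta$. We prove local rigidity estimates in three dimensions. Configurations of energy $\ll\eta^{2/3}$ are layered, those of energy $\ll\eta^{3/4}$ are two-dimensional with a laminated outer structure, and those of energy $\ll\eta^{5/6}$ are strongly close to a crossing twin. All three exponents are optimal. In particular, incompatible volume fractions cost $\eta^{3/4}$ in three dimensions, whereas they cost $\eta^{2/3}$ in two. This extends and sharpens a planar result of Rüland [R1] and quantifies the classification of Rüland and Simon [RS].

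## 1 Introduction

### 1.1 The Stress-free Situation

The reduced model of [R1] keeps four of the six stress-free strains of the cubic-to-orthorhombic transition. After a linear change of variables they read

$$
\begin{pmatrix} d_1&\chi_3&\chi_2\\ \chi_3&d_2&\chi_1\\ \chi_2&\chi_1&d_3\end{pmatrix},\qquad \chi\in\mathcal K:=\{\chi\in\{-1,1\}^3:\ \chi_1\chi_2\chi_3=1\}.
$$

These are also the wells of the cubic-to-trigonal transition. Our $\chi_i$ are the modified characteristic functions $\tilde\chi_i$ of [R1].

Throughout, $\{i,j,k\}=\{1,2,3\}$. After subtracting a linear map from the displacement $u$ and dividing by two, a state is stress-free if and only if $\partial_iu_i=0$ and $\partial_iu_j+\partial_ju_i=\chi_k$. A *crossing twin* is a phase distribution

$$
\chi_k=f(y_i),\qquad \chi_i=g(y_j+F(y_i)),\qquad \chi_j=\chi_k\chi_i, \tag{1}
$$

where $f,g$ take values in $\{-1,1\}$, $F'=f$ and $F(0)=0$. We call $f$ its outer and $g$ its inner structure. Simple laminates are special cases.

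**Theorem 1** ([RS]). *Every stress-free state with periodic strain is a crossing twin.*

The planar case is due to Rüland [R1], [R2]. For the cubic-to-tetragonal transition, Dolzmann and Müller [DM] showed that locally only laminates occur. We do not use these results.

### 1.2 The Situation of Small Energy

**Definition 1.** Let $I=(-1,1)$, $Q=I^3$, $u\in H^1(Q;\mathbb R^3)$, $\chi\in BV(Q;\mathcal K)$ and $0<\eta\le1$.

- The energies are
$$
E_{elast}=\int_Q\sum_i|\partial_iu_i|^2+\sum_k|\partial_iu_j+\partial_ju_i-\chi_k|^2,\qquad E_{surf}=|\nabla\chi|(Q),
$$
$$
E_\eta=\eta^{-2/3}E_{elast}+\eta^{1/3}E_{surf}.
$$
Up to constant factors they are those of [R1].
- We write $\langle g\rangle_M$ for the mean of $g$ over $M$. On a cube or square $C$, let $\Pi_j$ be the mean in the variable $y_j$, and put $\operatorname{osc}_j(g;C)=\langle|g-\Pi_jg|\rangle_C$. Up to a factor two, this is the mean distance of $g$ from the functions independent of $y_j$.
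- The *layering defect* in direction $i$ is
$$
\Delta_i(C)=\operatorname{osc}_j(\chi_k;C)+\operatorname{osc}_k(\chi_j;C).
$$
- A configuration is *planar* if $\chi$ is independent of $y_3$. It is *periodic* if it is defined on $\mathbb R^3$ and its strain and $\chi$ are $\mathbb Z^3$-periodic. In the periodic case we put
$$
\Theta_j=|\langle\chi_j\rangle-\langle\chi_i\rangle\langle\chi_k\rangle|.
$$

In terms of the volume fractions of the four phases, $\Theta_2=4|\theta_1(\theta_2+\theta_4)-\theta_4(\theta_1+\theta_3)|$.

Capella and Otto [CO1], [CO2] proved that cubic-to-tetragonal laminates are stable when $E_\eta\ll1$, uniformly in $\eta$. Simon [S] classified the corresponding limits of bounded energy. For the present wells, [R1, Theorem 2] treats planar configurations and bounds

- the $L^1$-distance of $\chi_3$ from a laminate by $E_\eta^{1/2}$;
- in the periodic case, $\min\{\Theta_1,\Theta_2\}$ by $E_\eta^{1/4}$;
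- in the periodic case, the squared $L^2$-error of the inner structure by $\eta^{-2/9}E_\eta^{5/6}$.

That paper leaves open whether periodicity can be dropped and whether the loss in $\eta$ is necessary. We know of no earlier quantitative rigidity result for these wells in three dimensions.

We write $A\lesssim B$ if $A\le CB$ with a universal constant, and $\kappa C$ for the concentric dilate of a cube $C$. The term $\eta^{1/3}$ in the next statement is the cost of a single interface.

**Theorem 2.** *There is a universal $\kappa>0$ with the following property. Let $E=\max\{E_\eta,\eta^{1/3}\}$. For some ordering $(i,j,k)$ of the indices:*

1. *$\Delta_i(\kappa Q)\lesssim E$.*
2. *There is $f$ with values in $\{-1,1\}$ such that*
$$
\|\chi_k-f(y_i)\|_{L^1(\kappa Q)}+\operatorname{osc}_k(\chi;\kappa Q)\lesssim\eta^{-1/12}E .
$$
*For periodic configurations, $\min_l\Theta_l\lesssim\eta^{-1/12}E$.*
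3. *There is a crossing twin $\chi^*$ of the form (1) such that*
$$
\|\chi-\chi^*\|_{L^1(\kappa Q)}\lesssim\eta^{-1/6}E .
$$

*For planar configurations one can take $k=3$, and the first estimate in part 2 holds on all of $Q$ with right-hand side $E$. If they are also periodic, then $\min\{\Theta_1,\Theta_2\}\lesssim E$.*

Thus all three exponents of [R1] improve. The following proposition shows that the linear dependence on $E$ in part 1 and in the planar estimates is optimal, and that neither power of $\eta$ can be improved.

**Proposition 1.** *Let $0<\varrho\le\frac12$. There is $c_\varrho>0$ such that, for all sufficiently small $\eta$, there are periodic configurations with the following properties.*

1. *For each $\theta\in[\eta^{1/3},c_\varrho]$, a planar one with $E_\eta\lesssim\theta$ and $\Theta_1,\Theta_2\ge\theta$, for which $\operatorname{osc}_1\chi_3$, $\operatorname{osc}_2\chi_3$ and all $\Delta_i$ are at least $c_\varrho\theta$ on $\varrho Q$.*
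2. *One with $E_\eta\lesssim\eta^{1/12}$ and $\min_l\Theta_l\ge\frac15$, for which all $\operatorname{osc}_l(\chi;\varrho Q)\ge c_\varrho$ and each $\chi_l$ has $L^1(\varrho Q)$-distance at least $c_\varrho$ from the functions of one coordinate.*
3. *A planar one with $E_\eta\lesssim\eta^{1/6}$ whose $L^1(\varrho Q)$-distance from every crossing twin is at least $c_\varrho$.*

*Consequently, for small $\eta$,*
$$
\inf\{E_{elast}+\eta E_{surf}:\ (u,\chi)\text{ periodic},\ \min_l\Theta_l\ge\tfrac15\}\sim\eta^{3/4}.
$$

So the loss in $\eta$ for the inner structure is unavoidable even in the plane. In three dimensions, the analogue of the theorem of Capella and Otto fails for the outer structure as well. We do not claim that the rates in parts 2 and 3 of Theorem 2 are optimal far below the thresholds $E\sim\eta^{1/12}$ and $E\sim\eta^{1/6}$.

## 2 The Proofs

We also write $(x,y,z)$ for $(y_1,y_2,y_3)$ and use the following conventions.

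- The notation $g=O(\delta)$ means $\|g\|_{L^1}\lesssim\delta$ on the domain at hand.
- A point of a set is *typical* if finitely many given nonnegative functions are bounded there by a constant times their means over the set. Such points exist by Chebyshev's inequality.
- We fix an even mollifier $\beta\ge0$ supported in $I$ and put $\beta_h=h^{-1}\beta(\cdot/h)$. Convolution in $y_j$ is denoted by $*_j$.

For a cube $C$ of side $r$, let $D_C^2$ be the mean of the elastic energy density over $C$, and let $N_C=r|\nabla\chi|(C)/|C|$. The quantity
$$
\varepsilon(C)=(D_CN_C)^{2/3}+D_C
$$
is invariant under the rescaling $u\mapsto u(r\,\cdot)/r$.

In Theorem 2 we may assume that $\eta$ and the right-hand side under consideration are small. We have
$$
E_{elast}\le\eta^{2/3}E,\qquad E_{surf}\le\eta^{-1/3}E,\qquad \varepsilon(Q)\lesssim E. \tag{2}
$$
These bounds persist, up to constants, when a cube of universal size is rescaled to $Q$.

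### 2.1 Rigidity of the Outer Structure

We begin with a planar estimate. The interpolation between $BV$ and a negative norm and the use of second differences come from [CO2] and [R1]. The exponent one is gained in Step 3.

**Lemma 1.** *Let $S=(0,1)^2$, $u_1,u_2\in H^1(S)$ and $X\in BV(S;\{-1,1\})$. Suppose $D>0$,*
$$
\int_S|\partial_1u_1|^2+|\partial_2u_2|^2+|\partial_1u_2+\partial_2u_1-X|^2\le D^2,\qquad N=|\nabla X|(S).
$$
*Then $\min\{\operatorname{osc}_1(X;S),\operatorname{osc}_2(X;S)\}\lesssim\delta:=(DN)^{2/3}$.*

*Proof.* Assume $N>0$ and put $\ell=D^{2/3}N^{-1/3}$, so that $\ell N=D(N/\ell)^{1/2}=\delta$. Both oscillations are $\lesssim N$, so we may assume $\ell\le\frac1{10}$. Let $R=(1-\Pi_1)(1-\Pi_2)X$.

**Step 1:** *Weak control.* Let $\varphi\in H^1_0(S)$ satisfy $\Pi_1\varphi=\Pi_2\varphi=0$. Then
$$
\int R\varphi=\int(X-\partial_1u_2-\partial_2u_1)\varphi-\int(u_1-\Pi_1u_1)\partial_2\varphi-\int(u_2-\Pi_2u_2)\partial_1\varphi .
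$$
Since $|u_1-\Pi_1u_1|\le\int|\partial_1u_1|\,dx$, and likewise for $u_2$, we obtain
$$
\Big|\int R\varphi\Big|\le D\big(\|\varphi\|_{L^2}+\|\partial_2\varphi\|_{L^2_yL^1_x}+\|\partial_1\varphi\|_{L^2_xL^1_y}\big). \tag{3}
$$

For a function $\phi$ on $(0,1)$, form $(1_{(2\ell,1-2\ell)}\phi)*\beta_\ell$ and subtract a multiple of a fixed bump function to make the mean zero. Call the result $T\phi$. The operator $T$ is bounded on every $L^p$. If $\phi$ has mean zero and variation $V$, then $\|\phi\|_\infty\le V$, and hence
$$
\|T\phi-\phi\|_1\lesssim\ell V,\qquad\|(T\phi)'\|_1\lesssim V,\qquad\|(T\phi)'\|_\infty\lesssim\|\phi\|_\infty/\ell .
$$

**Step 2:** *We have $\|R\|_2^2\lesssim\delta$.* Let $\varphi$ be obtained by applying $T$ to $R$ in both variables. Then $\|\varphi-R\|_1\lesssim\ell N$ and $\|\varphi\|_2\lesssim\|\nabla\varphi\|_2\lesssim(N/\ell)^{1/2}$. As $|R|\le4$, the claim follows from (3).

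**Step 3:** *Conclusion.* For a typical $(x_0,y_0)$, the functions $g_1=X(\cdot,y_0)$ and $g_2=X(x_0,\cdot)$ have variation $\lesssim N$, and
$$
W=X-g_1(x)-g_2(y)+X(x_0,y_0)
$$
satisfies $\|W\|_2^2\lesssim\delta$. Indeed, $W$ equals the same second difference of $R$. Since $W$ is integer-valued, $\|W\|_1\lesssim\delta$.

By symmetry, assume that $X(x_0,y_0)=1$ and that $A=\{g_1=-1\}$ and $B=\{g_2=-1\}$ satisfy $\theta:=|B|\le|A|$. Then $\|X-g_1\|_1\le\|W\|_1+2\theta$, so it suffices to show $\theta\lesssim\delta$. On $A\times B$ we have $W\ge2$, which gives $\theta^2\lesssim\delta$. We may therefore assume $0<\theta<1$, and then $N\gtrsim1$.

Choose $A'=A\cap(0,s)$ of measure $\theta$. The functions $\phi=1_{A'}-\theta$ and $\psi=1_B-\theta$ have mean zero, variation $\lesssim N$ and $L^1$-norm at most $2\theta$. Moreover,
$$
\int R\,\phi(x)\psi(y)=\int W\phi\psi\ge2\theta^2-3\theta\|W\|_1 .
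$$
Replacing $\phi\psi$ by $T\phi\,T\psi$ changes the left-hand side by $\lesssim\theta\ell N$. By (3),
$$
\Big|\int R\,T\phi\,T\psi\Big|\lesssim D\theta\big(1+(N/\ell)^{1/2}\big)\lesssim\theta\delta .
$$
Hence $\theta\lesssim\delta$. ∎

Applied to a typical plane $\{z=\mathrm{const}\}$, the lemma gives the planar laminate estimate of Theorem 2. In general, writing $\varepsilon=\varepsilon(Q)$, slicing and Hölder's inequality yield
$$
\int_I\min_{l\in\{i,j\}}\operatorname{osc}_l(\chi_k;\{y_k=t\})\,dt\lesssim\varepsilon . \tag{4}
$$

The next two lemmas are approximate, non-periodic counterparts of the decompositions in [RS, Section 2].

**Lemma 2.**

1. *There is $v=(a,b,c)\in H^1(Q;\mathbb R^3)$, with $v_i$ independent of $y_i$, such that $\partial_iv_j+\partial_jv_i=\chi_k+O(\varepsilon)$. That is, up to $O(\varepsilon)$,*
$$
b_z+c_y=\chi_1,\qquad a_z+c_x=\chi_2,\qquad a_y+b_x=\chi_3 . \tag{5}
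$$
2. *Let $v_i$ be independent of $y_i$, with $|\partial_iv_j+\partial_jv_i|\le1+\rho$ and $\|\rho\|_1\le\delta\le1$. For a fixed $\zeta\in C_c^\infty(I)$, the function $\mu(x)=\iint(b_z+c_y)\zeta(y)\zeta(z)\,dy\,dz$ satisfies*
$$
|\mu(x)-\mu(x')|\lesssim|x-x'|+\delta .
$$
3. *Suppose $|L(x)-L(x')|\le M(|x-x'|+\delta)$ on an interval, with $M\delta<\frac16$. If $m$ is integer-valued and $|L-m|\le\frac14$ outside a set of measure at most $\delta$, then $m$ is constant outside this set.*

*Proof.* For part 1, let $\Pi_i^\zeta$ be the average in $y_i$ against a fixed bump function $\zeta$ of integral one, and put $v_i=\Pi_i^\zeta u_i$. The $y$-derivative of $\Pi_1^\zeta\partial_1u_2=-\int u_2\zeta'dx$ is $O(\varepsilon)$. Therefore
$$
\partial_2v_1=\Pi_1^\zeta\chi_3-\Pi_1^\zeta\Pi_2^\zeta\partial_1u_2+O(\varepsilon).
$$
Adding the symmetric identity gives
$$
\partial_2v_1+\partial_1v_2=\chi_3-(1-\Pi_1^\zeta)(1-\Pi_2^\zeta)\chi_3+O(\varepsilon).
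$$
The middle term is $O(\varepsilon)$ by (4). The other components are symmetric.

For part 2, integration by parts gives
$$
\mu'=\mathrm{const}-\iint(a_y+b_x)\zeta(y)\zeta'(z)+(a_z+c_x)\zeta'(y)\zeta(z)\,dy\,dz .
$$
The constant is bounded because $\|\mu\|_1\lesssim1$.

For part 3, $m$ agrees at any two non-exceptional points at distance at most $2\delta$, and any two non-exceptional points are joined by a chain of such pairs. ∎

**Lemma 3.** *There are functions $P_i$ independent of $y_i$ and functions $s_j(y_j)$, all with values in $\{-1,1\}$, and partitions $I=A_{ij}\sqcup A_{kj}$, such that*
$$
\chi_k=P_iP_j+O(\varepsilon),\qquad 1_{A_{ij}}(y_j)\,(P_i-s_j(y_j))=O(\varepsilon).
$$

*Proof.* By (4), the product of the values of $\chi_k$ at the corners of a random axis-parallel rectangle in a random plane $\{y_k=t\}$ is $-1$ with probability $\lesssim\varepsilon$. For a typical $(x_0,y_0,z_0)$ put
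$$
P_1=\chi_3(x_0,y,z)\chi_1(x_0,y_0,z),\qquad P_2=\chi_3(x,y_0,z)\chi_2(x_0,y_0,z),
$$
$$
P_3=\chi_1(x,y,z_0)P_2(x,z_0).
$$
Since $\chi_1\chi_2\chi_3=1$, the function $P_1P_2\chi_3$ is one such corner product. Similarly, $P_2P_3\chi_1$ is a product of two: one for $\chi_1$ on $\{x\}\times\{y,y_0\}\times\{z,z_0\}$, and one for $\chi_2$ on $\{x,x_0\}\times\{y_0\}\times\{z,z_0\}$. This proves the first claim for $\chi_3$ and $\chi_1$, and hence for $\chi_2$.

On a plane $\{y_j=t\}$, the factors $P_i$ and $P_k$ each depend on one of the two remaining variables. Put $t$ in $A_{ij}$ if $P_i$ has the smaller oscillation, and in $A_{kj}$ otherwise. Let $s_j(t)$ be the majority value of that factor. The second claim follows from (4). ∎

Our aim is to show that one of the $P_i$ is almost constant. The difficulty is that the sets $A_{ij}$ may be mixed on arbitrarily fine scales. The next lemma handles this with a maximal function argument of Lipschitz truncation type.

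**Lemma 4.** *Let $I_0=\frac1{10}I$ and $c_0>0$, and let $Y,Z\subset I_0$ have measure at least $c_0|I_0|$. Let $q:I^2\to[0,2]$ vanish whenever $y\in Y$ or $z\in Z$. Let $a\in W^{1,1}(I^2)$, $\alpha,\lambda\in L^1(I)$ and $\tau:I\to\{-1,1\}$, and suppose that*
$$
\rho:=|a_y-\alpha(z)+q|+|a_z-\lambda(y)+\tau(y)q|
$$
*has integral at most $\delta$. Then $\int_{I_0^2}q\le C(c_0)\delta$.*

*Proof.* Constants may depend on $c_0$. Put $\rho_1(y)=\int\rho\,dz$ and $\rho_2(z)=\int\rho\,dy$. We discard the null set of lines on which $a$ is not absolutely continuous.

**Step 1:** *We may assume $\alpha=0$ on $Z$ and $\lambda=0$ on $Y$.* For $y',y''\in Y$ and $z',z''\in Z$, integrating $\nabla a$ around the rectangle with these sides gives
$$
\begin{aligned}
&\big|(y''-y')(\alpha(z'')-\alpha(z'))-(z''-z')(\lambda(y'')-\lambda(y'))\big|\\
&\qquad\le\rho_1(y')+\rho_1(y'')+\rho_2(z')+\rho_2(z'').
\end{aligned}
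$$
Fixing typical, well-separated $y',y''$ and a typical $z'$ shows that $\alpha=\nu z+\alpha_0+O(\delta)$ on $Z$. Fixing typical, well-separated $z',z''$ then shows that $\lambda=\nu y+\lambda_0+O(\delta)$ on $Y$. We subtract $\nu yz+\alpha_0y+\lambda_0z$ from $a$ and absorb the remaining errors into $\rho$.

**Step 2:** *Comparison of averages.* Let $J=(y',y'')$ and $K=(z',z'')$ have endpoints in $Y$ and $Z$, respectively. Integrating $\nabla a$ around $J\times(z',z)$ gives, for a.e. $z\in I$,
$$
\begin{aligned}
\Big||J|\alpha(z)-\int_Jq(y,z)\,dy\Big|\le{}&\int_J\rho(y,z)+\rho(y,z')\,dy\\
&+\Big|\int_{z'}^z\rho(y',t)+\rho(y'',t)\,dt\Big| .
\end{aligned} \tag{6}
$$
The analogous estimate holds for $|K|\lambda(y)-\tau(y)\int_Kq\,dz$. Since $q\ge0$, both $\langle|\alpha|\rangle_K$ and $\langle|\lambda|\rangle_J$ differ from $\langle q\rangle_{J\times K}$ by at most
$$
\langle\rho\rangle_{J\times K}+(|J|^{-1}+|K|^{-1})\int_{\partial(J\times K)}\rho . \tag{7}
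$$

**Step 3:** *There is such an interval $J$ with $|J|\gtrsim1$, $\rho_1(y')+\rho_1(y'')\lesssim\delta$ and $\int_J|\lambda|\lesssim\delta$.* Put $\gamma=c_0/100$. For $0<h\le1$, split $I$ into at most $3/h$ intervals of length at most $h$. By the Cauchy–Schwarz inequality, the pairs $(z',z'')\in Z^2$ with $\gamma h\le z''-z'\le h$ have measure at least
$$
h|Z|^2/6-\gamma h|Z|\gtrsim h.
$$
Let $m(h)$ be the mean of $\langle|\alpha|\rangle_K$ over these pairs. Averaging (7) over them gives
$$
\big|\langle|\lambda|\rangle_J-m(h)\big|\lesssim\langle\rho_1\rangle_J+\rho_1(y')+\rho_1(y'')\qquad\text{if }\gamma h\le|J|\le h . \tag{8}
$$

By the weak-type maximal inequality, there is a compact set $Y'\subset Y$ with $|Y'|\ge|Y|/2$ on which $\rho_1$ and its uncentred maximal function are $\lesssim\delta$. For intervals with endpoints in $Y'$, the right-hand side of (8) is $\lesssim\delta$. Let $\Lambda$ be the supremum of $\langle|\lambda|\rangle_J$ over these intervals. The same averaging and $q\le2$ show that $\Lambda\le2+C\delta<\infty$.

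Given such an interval $J$, put $h=|J|$. One of the above intervals of length at most $h$ meets $Y'$ in measure at least $\gamma h$. Let $J'$ be the convex hull of that part of $Y'$, so that $\gamma h\le|J'|\le h$. The function $\lambda$ vanishes on $Y'$, and every component of $J'\setminus Y'$ has its endpoints in $Y'$. Hence $\langle|\lambda|\rangle_{J'}\le(1-\gamma)\Lambda$.

Applying (8) to $J$ and $J'$ gives $\Lambda\le(1-\gamma)\Lambda+C\delta$, so $\Lambda\lesssim\delta$. Now take for $J$ the convex hull of $Y'$.

**Step 4:** *Characteristics.* After adding a constant to $a$, we have $|a|\lesssim\delta$ on the lines $y=y'$ and $y=y''$, and $|a(\cdot,z)|\lesssim\delta+\rho_2(z)$ for $z\in Z$. By (6) with a typical $z'$, the negative part of $\alpha$ is $O(\delta)$ on $I$.

Put $T(y)=\int_{y'}^y\tau$, so that $|T|\le\frac15$ on $I_0$. Since $q$ cancels in $a_y-\tau a_z$,
$$
\frac{d}{dy}a(y,z-T(y))=\alpha(z-T(y))-\tau(y)\lambda(y)+O(\delta). \tag{9}
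$$
Integrating (9) over $y\in J$ and $|z|<\frac34$ gives $\int_{-1/2}^{1/2}|\alpha|\lesssim\delta$. Integrating (9) once more, starting from $y'$, we obtain for $y\in I_0$
$$
\int_{I_0}\Big|a(y,z)+\int_{y'}^y\tau\lambda\Big|\,dz\lesssim\delta .
$$
Restricting to $z\in Z$ shows that $|\int_{y'}^y\tau\lambda|\lesssim\delta$. Thus $\int_{I_0}|a(y,z)|\,dz\lesssim\delta$ for $y\in I_0$. The claim follows by integrating $q=\alpha-a_y+O(\delta)$ over $I_0^2$. ∎

**Proposition 2.** *There is a universal $\kappa_1>0$ such that $\min_i\Delta_i(\kappa_1C)\lesssim\varepsilon(C)$ for every cube $C\subset Q$.*

By (2), this proves the first part of Theorem 2.

*Proof.* Rescale $C$ to $Q$ and assume that $\varepsilon$ is small. It suffices to show that some $P_i$ is $O(\varepsilon)$-close to a constant on $\kappa_1Q$. The reflection $y_i\mapsto-y_i$, $v_i\mapsto-v_i$ changes the sign of $P_i$ and keeps the signs of the other two factors.

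Call $A_{ij}$ *thin* if $|A_{ij}\cap I_0|<c_0|I_0|$. The small universal constant $c_0$ is fixed in Case 2.

**Case 1:** *For some $i$, neither $A_{ij}$ nor $A_{ik}$ is thin.* Say $i=1$. Comparing $s_2$ and $s_3$ on $A_{12}\times A_{13}$ shows that, up to $O(\varepsilon)$, $P_1$ equals one and the same constant for $y\in A_{12}$ and for $z\in A_{13}$. After a reflection this constant is $1$. Thus
$$
P_1=1-q+O(\varepsilon),\qquad q:=(1-P_1)1_{A_{32}}(y)1_{A_{23}}(z).
$$

Exchanging $y$ and $z$ if necessary, assume $|A_{21}|\ge1$. Comparison with $s_1(x)$ at a typical $x\in A_{21}$ shows that $P_2$ is constant for $z\in A_{23}$, up to $O(\varepsilon)$. We may again take this constant to be $1$. Now (5) gives
$$
a_y+b_x=P_2-q+O(\varepsilon),\qquad a_z+c_x=P_3-s_2(y)q+O(\varepsilon).
$$
After averaging in $x$, Lemma 4 applies with $Y=A_{12}\cap I_0$, $Z=A_{13}\cap I_0$ and $\tau=s_2$. So $P_1=1+O(\varepsilon)$ on $I_0^2$.

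**Case 2:** *For every $i$, one of $A_{ij},A_{ik}$ is thin.* Complementary sets cannot both be thin. Up to symmetry, the thin sets are therefore $A_{12}$, $A_{23}$ and $A_{31}$. Denote their complements by $B_2=A_{32}$, $B_3=A_{13}$ and $B_1=A_{21}$, and rescale $I_0$ to $I$. In this case all constants are independent of $c_0$.

**Step 1:** *Each $s_j$ is constant on $B_j$ up to $O(\varepsilon)$.* Let $\rho$ be the sum of the absolute values of all errors in (5) and Lemma 3. By the maximal inequality, we can choose $p\in Q$ such that each cube $Q_t=p+t(Q-p)$, $0<t\le1$, has the following two properties: $\langle\rho\rangle_{Q_t}\lesssim\varepsilon$, and $I\setminus B_j$ has density $\lesssim c_0$ in its $j$-th side. We also require $p_j$ to be a Lebesgue point of $s_j$.

Let $o_j(t)$ be the smaller of the densities of $B_j\cap\{s_j=1\}$ and $B_j\cap\{s_j=-1\}$ in the $j$-th side of $Q_t$. The function $o=\max_jo_j$ is continuous and tends to $0$ as $t\to0$. It therefore suffices to prove
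$$
o(t)\le c_0\quad\Longrightarrow\quad o(t)\lesssim\varepsilon .
$$

Rescale $Q_t$ to $Q$, and define $\mu$ as in Lemma 2 with $\int\zeta=1$. For $x\in B_1$ and $y\in B_2$ we have $|b_z+c_y-s_1(x)s_2(y)|\lesssim\rho$. If $s$ is the majority value of $s_2$ on $B_2$, it follows that
$$
|\mu(x)-s\,s_1(x)|\lesssim c_0+\iint\rho\,dy\,dz\qquad\text{for }x\in B_1 .
$$
For small $c_0$, the left-hand side is at most $\frac14$ outside the union of $I\setminus B_1$ and a set of measure $\lesssim\varepsilon$. Parts 2 and 3 of Lemma 2 give $o_1(t)\lesssim\varepsilon$. The other two indices follow cyclically.

After reflections, the three constants equal $1$. Comparison on $A_{12}\times B_3$ then gives $s_2=1+O(\varepsilon)$ on $A_{12}$ too, and similarly on the other thin sets. Define
$$
q_i=(1-P_i)1_{A_{kj}}(y_j)1_{A_{jk}}(y_k)\ge0.
$$
Then $P_i=1-q_i+O(\varepsilon)$ and $q_iq_j=0$. Consequently,
$$
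\partial_iv_j+\partial_jv_i=1-q_i-q_j+O(\varepsilon). \tag{10}
$$

**Step 2:** *For $z\in I_0$, the function $a(\cdot,z)$ is within $C\varepsilon$ of an affine function in $L^1(I_0)$. The same holds cyclically for $b$ and $c$.* Averaging (10) in $x$ gives
$$
a_y=\alpha(z)-q_1+O(\varepsilon),\qquad a_z=\lambda(y)-q_1+O(\varepsilon).
$$
Let $\rho_2(z)$ be the $L^1(dy)$-norm of these errors. Take $\psi$ supported in $I_0$ and orthogonal to affine functions, with $|\psi|\le1$. For $|t|,|z|\le\frac12$ put $W(t,z)=\int a(y+t,z)\psi(y)\,dy$.

The quantity $(\partial_z-\partial_t)W$ differs from a function of $t$ by at most $\rho_2(z)$. Hence there are functions $L,M$ with
$$
|W(t,z)-L(t)-M(t+z)|\lesssim\varepsilon .
$$
For $z\in B_3$ we have $q_1=0$, so $|W(t,z)|\lesssim\rho_2(z)$. Thus $|W|\lesssim\varepsilon$ for all $z$ in a set $Z'$ with $|I\setminus Z'|\le\frac1{100}$.

Given $z\in I_0$, choose $t,t'\in I_0$ such that $z-t$, $z+t'$ and $z+t'-t$ lie in $Z'$. The functions $L$ and $M$ cancel in
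$$
W(0,z)-W(t,z-t)-W(0,z+t')+W(t,z+t'-t).
$$
So $|W(0,z)|\lesssim\varepsilon$, and the claim follows by duality.

**Step 3:** *Absorption.* Let $\zeta\in C_c^\infty(I_0)$ be nonnegative, with integral one and $\zeta\gtrsim1$ on $\frac12I_0$. By (10),
$$
\vartheta(y):=\iint(q_1+q_3)\zeta(x)\zeta(z)\,dx\,dz=1+\int a\,\zeta'(z)\,dz+\int c\,\zeta'(x)\,dx+O(\varepsilon).
$$
By Step 2, the first integral on the right is affine on $I_0$ up to $O(\varepsilon)$. By (10), $c_y-c_x$ is the sum of a function of $x$ and a function of $y$, up to $O(\varepsilon)$. So the derivative of the second integral equals
$$
\mathrm{const}-\int c\,\zeta''(x)\,dx+O(\varepsilon)=\mathrm{const}+O(\varepsilon),
$$
where we used Step 2 for $c$.

Thus $\vartheta\ge0$ is $O(\varepsilon)$-close on $I_0$ to an affine function, whose supremum there is $\lesssim\int\zeta\vartheta+\varepsilon$. Let $n_i$ be the integral of $q_i$ against $\zeta\otimes\zeta$. Since $q_3$ vanishes unless $y$ lies in the thin set $A_{12}$,
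$$
n_3\le\int_{A_{12}}\zeta\vartheta\lesssim c_0(n_1+n_3)+\varepsilon .
$$
Adding the two cyclic counterparts and taking $c_0$ small gives $n_1+n_2+n_3\lesssim\varepsilon$. ∎

### 2.2 Proof of the Second Statement

A layered configuration may contain inner laminates in the $(x,y)$-plane for some values of $x$ and in the $(x,z)$-plane for others. To exclude this, we show that oscillations of $\chi_1$ in $y$ persist as $x$ varies.

Used on $Q$ alone, Proposition 2 transports oscillations of wavelength $r$ with an error $E/r$. We need the error $Er^{-1/3}$. We obtain it by using the proposition on every cube of side $r$ and orienting the local characteristics consistently.

Put $\omega_h=\beta_h-\beta_{2h}$. Convolution with this kernel annihilates affine functions. In this section $\nabla$ and $\operatorname{div}$ act on $(x,y)$ only.

**Lemma 5.** *Let $\frac1{20}\le h\le\frac14$, and put*
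$$
m_1=|\chi_1*_2\omega_h|,\qquad m_2=|\chi_2*_1\omega_h|,\qquad m_3=0.
$$
*Write $\Delta_i=\Delta_i(Q)$.*

1. *$m_i-m_j=O(\Delta_i+\Delta_j+\varepsilon)$ on $\frac12Q$.*
2. *For each $i$ there are $\sigma(y,z),\tau(x,z)\in\{-1,1\}$ and $\Psi:\frac12Q\to[0,2]$, weakly differentiable in $(x,y)$, such that $V=(\sigma,-\tau)$ satisfies*
$$
\|\chi_3-\sigma\tau\|_{L^1(Q)}+\|\Psi-m_i\|_{L^1(\frac12Q)}+\|V\cdot\nabla\Psi\|_{L^1(\frac12Q)}\lesssim\Delta_i+\varepsilon .
$$

*Proof.* Put $\delta=\Delta_1+\varepsilon$, and choose $f(x,z)\in\{-1,1\}$ with $\chi_3=f+O(\delta)$. By (5), $a_y=\alpha(z)+O(\delta)$ and $a_z=\lambda(y)+O(\delta)$. Step 1 of Lemma 4, with $q=0$ and $Y=Z=I$, gives $a_z=\nu y+\lambda_0+O(\delta)$. Since $\chi_2=\chi_3\chi_1$, we arrive at a transport equation as in [R1]:
$$
c_x-fc_y=f\,b_z-\nu y-\lambda_0+O(\delta). \tag{11}
$$

The function $\tilde\psi=c*_2\omega_h'$ equals $\chi_1*_2\omega_h+O(\varepsilon)$. By (11), it satisfies $(\partial_x-f\partial_y)\tilde\psi=O(\delta)$. This proves part 2 for $i=1$, with $V=(1,-f)$ and $\Psi=\min\{|\tilde\psi|,2\}$. The case $i=2$ is symmetric. For $i=3$, take $\Psi=0$ and obtain $\sigma,\tau$ from (4).

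For part 1, note first that $m_1,m_2=O(\Delta_3)$. To compare $m_1$ with $m_2$, put $\delta'=\Delta_1+\Delta_2+\varepsilon$. All three oscillations of $\chi_3=\chi_1\chi_2$ are $\lesssim\delta'$. So $\chi_3=s+O(\delta')$ for a constant sign $s$. Both $a_z$ and $b_z$ are affine up to $O(\delta')$, and hence so is $c_x-sc_y$.

Subtracting a quadratic polynomial from $c$ changes neither $c*_1\omega_h'$ nor $c*_2\omega_h'$. We may therefore assume $c_x-sc_y=O(\delta')$. Then
$$
c(x-t,y)-c(x,y-st)=O(\delta')\qquad\text{for }|t|\le2h.
$$
Integrating against the odd function $\omega_h'(t)$ gives $c*_1\omega_h'=s\,c*_2\omega_h'+O(\delta')$, as required. ∎

Fix a small universal dyadic number $r_0$. For dyadic $r\le r_0$, let $\mathcal S_r$ be the family of dyadic squares of side $r$ in $S_0=[-\frac12,\frac12]^2$. We write $S\sim S'$ if two of them share an edge.

**Lemma 6.** *Let $X:I^2\to\{-1,1\}$, and let $V_0=(1,-f(x))$ with $|f|=1$ and $\|X-f\|_1\le e_0$. For each square $S$, let $V_S=(\sigma_S(y),-\tau_S(x))$ have components in $\{-1,1\}$ and satisfy $\langle|X-\sigma_S\tau_S|\rangle_{20S}\le e_S$. After replacing some $V_S$ by $-V_S$, we have for every $r$*
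$$
\sum_{S\in\mathcal S_r}\int_{3S}|V_S-V_0|+\frac1r\sum_{S\sim S'\in\mathcal S_r}\int_{3S}|V_S-V_{S'}|\lesssim e_0+\sum_{r\le r'\le r_0}r'\sum_{S\in\mathcal S_{r'}}e_S .
$$

*Proof.* Suppose $\sigma(y)\tau(x)=\sigma'(y)\tau'(x)$ outside a fraction $\delta$ of a square. Then $\sigma\sigma'$ and $\tau\tau'$ equal the same constant outside a fraction $\lesssim\delta$. So the corresponding fields agree up to a sign, with mean error $\lesssim\delta$.

Proceeding from large squares to small ones, we choose the signs so that
$$
\langle|V_S-V_{S^+}|\rangle_{3S}\lesssim e_S+e_{S^+}.
$$
Here $S^+$ is the parent of $S$, and at the top level $V_0,e_0$ play the role of the parent. Since $3S\subset3S^+$, telescoping bounds the first sum.

Call a pair $S\sim S'$ *reversed* if $\int_{S\cup S'}V_S\cdot V_{S'}<0$. A pair that is not reversed satisfies $\langle|V_S-V_{S'}|\rangle_{3S}\lesssim e_S+e_{S'}$. If the parents of a pair coincide or are not reversed, then
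$$
\langle|V_S-V_{S'}|\rangle_{S\cup S'}\lesssim e_S+e_{S'}+e_{S^+}+e_{S'^+}.
$$
In that case the pair can be reversed only if the right-hand side is $\gtrsim1$.

Across the common edge of two squares there are exactly two adjacent pairs of children. The number $M_r$ of reversed pairs in $\mathcal S_r$ therefore satisfies
$$
M_r\le2M_{2r}+C\sum_{S\in\mathcal S_r\cup\mathcal S_{2r}}e_S,\qquad M_{r_0}\lesssim e_0+\sum_{S\in\mathcal S_{r_0}}e_S .
$$
Iteration bounds $rM_r$ by the right-hand side of the lemma. Each reversed pair contributes $\lesssim r$ to the second term, so the proof is complete. ∎

**Proposition 3.** *Assume (2) and $\Delta_1(Q)\lesssim E$. Then, for a universal $\kappa_2>0$,*
$$
\min\{\operatorname{osc}_2(\chi;\kappa_2Q),\operatorname{osc}_3(\chi;\kappa_2Q)\}\lesssim\eta^{-1/12}E .
$$

*Proof.* By (4), after possibly exchanging $y$ and $z$, there is a set $A\subset\frac18I$ with $|A|\ge\frac18$ and
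$$
\int_A\operatorname{osc}_2(\chi_1;\{x=t\})\,dt\lesssim E . \tag{12}
$$
Choose $f(x,z)\in\{-1,1\}$ with $\chi_3=f+O(E)$, and put $V_0=(1,-f)$. Fix a dyadic $r\in[\eta^{1/4},r_0]$ and let $m=|\chi_1*_2\omega_r|$.

**Step 1:** *Local fields.* For a dyadic cube $C\subset\frac12Q$ of side $r'\in[r,r_0]$, put $e_C=\varepsilon(20\kappa_1^{-1}C)$. We choose $r_0$ so that these enlarged cubes lie in $Q$. By Hölder's inequality, bounded overlap and (2),
$$
\sum_{C\text{ of side }r'}|C|\,e_C\lesssim r'^{2/3}E+\eta^{1/3}E^{1/2}\lesssim r'^{2/3}E . \tag{13}
$$
The last step uses $r'\ge\eta^{1/4}$ and $E\ge\eta^{1/3}$.

Proposition 2 provides an index $i(C)$ with $\Delta_{i(C)}(20C)\lesssim e_C$. Lemma 5, rescaled to $20C$ with kernel $\omega_{r'}$, provides $V_C$ and $\Psi_C$. For cubes $C,C'$ of side $r$ with a common face, it gives
$$
\begin{aligned}
r\langle|V_C\cdot\nabla\Psi_C|\rangle_{3C}&\lesssim e_C,\\
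\langle|\Psi_C-\Psi_{C'}|\rangle_{3C}&\lesssim e_C+e_{C'},\\
\langle|\Psi_C-m|\rangle_{3C}&\lesssim e_C+\Delta_1(20C).
\end{aligned} \tag{14}
$$
For the second line we used part 1 of the lemma on $18C\subset20C\cap20C'$. Note also that $\sum|C|\Delta_1(20C)\lesssim\Delta_1(Q)\lesssim E$.

**Step 2:** *There is a field $\mathbf J$ on $\frac12Q$ with*
$$
\int_{-1/2}^{1/2}\int_{S_0}|\operatorname{div}\mathbf J|+|\mathbf J-mV_0|\lesssim Er^{-1/3}. \tag{15}
$$

For fixed $z$, the sections of the cubes are the squares of Lemma 6. Denote the restricted fields by $V_S,\Psi_S$, and choose the signs by that lemma with $X=\chi_3(\cdot,z)$. By (13), the integral over $z$ of its right-hand side is
$$
\lesssim E+\sum_{r'\ge r}r'^{-1/3}E\lesssim Er^{-1/3}.
$$

Take a partition of unity $(\varphi_S)_{S\in\mathcal S_r}$ on $S_0$ with $\operatorname{supp}\varphi_S\subset2S$ and $|\nabla\varphi_S|\lesssim1/r$. Put $\mathbf J=\sum_S\varphi_S\Psi_SV_S$. Since $\operatorname{div}V_S=0$, we have on each $S'\in\mathcal S_r$
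$$
\operatorname{div}\mathbf J=\sum_S\varphi_SV_S\cdot\nabla\Psi_S+\sum_S\nabla\varphi_S\cdot(\Psi_SV_S-\Psi_{S'}V_{S'}).
$$
Only squares touching $S'$ contribute. Those touching it at a corner are compared with it through a common neighbour. Now (15) follows from (13), (14) and Lemma 6.

**Step 3:** *We have $\|m\|_{L^1(\frac18Q)}\lesssim Er^{-1/3}$.* Let $\zeta\in C_c^\infty(\frac13I)$ be nonnegative and equal to $1$ on $\frac14I$. For $|x|<\frac18$ put
$$
\xi=\zeta\Big(y+\int_0^xf(t,z)\,dt\Big).
$$
Then $V_0\cdot\nabla\xi=0$, and therefore
$$
\frac{d}{dx}\int\mathbf J_1\xi\,dy=\int\xi\operatorname{div}\mathbf J+(\mathbf J-mV_0)\cdot\nabla\xi\,dy .
$$
By (15), the function $\int m\xi\,dy$ is independent of $x$ up to $O(Er^{-1/3})$ on $\frac18I\times\frac12I$. By (12), its integral over $A\times\frac12I$ is $\lesssim E$. Hence its total integral is $\lesssim Er^{-1/3}$. Since $\xi=1$ for $|y|<\frac18$, the claim follows.

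**Step 4:** *Summation.* Let $w\sim\eta^{1/4}$ be the smallest admissible dyadic scale. Summing Step 3 over $r$ gives
$$
\|\chi_1-\chi_1*_2\beta_{2r_0}\|_{L^1(\frac18Q)}\lesssim wE_{surf}+Ew^{-1/3}\lesssim\eta^{-1/12}E .
$$
On a sufficiently small cube $\kappa_2Q$, the mollified function varies by at most $\frac12$ along each $y$-segment. As $\chi_1=\pm1$, this implies $\operatorname{osc}_2(\chi_1;\kappa_2Q)\lesssim\eta^{-1/12}E$. Finally, $\operatorname{osc}_2\chi_3\lesssim E$ and $\chi_2=\chi_1\chi_3$. ∎

*Proof of the second part of Theorem 2.* Apply Propositions 2 and 3 in turn. After relabelling, we have on a universal cube
$$
\Delta_1\lesssim E,\qquad\operatorname{osc}_3\chi\lesssim\delta:=\eta^{-1/12}E. \tag{16}
$$
In particular, $\chi_3=f(x)+O(\delta)$ with $|f|=1$.

For a periodic configuration, start from a cube so large that the final cube contains a period cell. Let $e$ be the strain of $u$. Average the compatibility condition
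$$
\partial_2\partial_3e_{11}=\partial_1(-\partial_1e_{23}+\partial_2e_{13}+\partial_3e_{12})
$$
over $y$ and $z$. The average of $e_{23}$ is then affine and periodic in $x$, hence constant. Thus $\iint\chi_1\,dy\,dz=\langle\chi_1\rangle+O(E)$ on the cell, and
$$
|\langle\chi_2\rangle-\langle\chi_3\rangle\langle\chi_1\rangle|\lesssim|\langle f\chi_1\rangle-\langle f\rangle\langle\chi_1\rangle|+\delta\lesssim\delta .
$$
In the planar case, Lemma 1 gives (16) with $\delta=E$, after possibly exchanging $x$ and $y$. ∎

### 2.3 Proof of the Third Statement

As in [R1], we interpolate along characteristics. The gain comes from the error in (11), which is $O(E)$ in $L^1$.

**Proposition 4.** *Assume (2) and assume (16) on $Q$. Then there is a crossing twin $\chi^*$, with $(i,j,k)=(1,2,3)$, such that $\|\chi-\chi^*\|_{L^1(\frac14Q)}\lesssim\eta^{-1/6}E$.*

*Proof.* Put $h=\eta^{1/6}$ and $\delta'=E/h$. Fix a typical $z$, so that on this plane

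- the errors in (5), in (11) and in $\chi_3=f$ are $O(E)$;
- the variation of $\chi$ is $\lesssim\eta^{-1/3}E$;
- $\|\chi-\chi(\cdot,\cdot,z)\|_{L^1(Q)}\lesssim\delta'$.

We suppress $z$ and put $F(x)=\int_0^xf$. For $|x|<\frac14$ and $|t|<\frac34$ define
$$
U(x,t)=c(x,t-F(x)),\qquad\Gamma(x,t)=\chi_1(x,t-F(x)).
$$

**Step 1:** *Interpolation.* By (5) and (11), there is a function $\alpha(x)$ such that
$$
\partial_tU=\Gamma-b_z(x)+O(E),\qquad\partial_xU=\alpha(x)-\nu t+O(E).
$$
Convolving in $t$ gives $\partial_x(\partial_tU*\beta_h)=-\nu+O(E/h)$ for $|t|<\frac12$. Also,
$$
\Gamma-\Gamma*\beta_h=O(h\eta^{-1/3}E)=O(\delta').
$$
Hence $\Gamma$ is the sum of a function of $t$ and a function of $x$, up to $O(\delta')$. For typical $x_0,t_0$ we obtain
$$
\Gamma(x,t)=g(t)+B(x)+O(\delta'),\qquad g=\Gamma(x_0,\cdot),\quad B=\Gamma(\cdot,t_0)-g(t_0).
$$

**Step 2:** *The function $B$ is almost constant.* Define $\mu$ as in Lemma 2, with $\zeta$ supported in $\frac14I$ and of integral one. Then
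$$
B(x)=\mu(x)-\int g(y+F(x))\zeta(y)\,dy+O(\delta').
$$
The integral is Lipschitz in $x$ with a universal constant, and $B$ takes values in $\{-2,0,2\}$. Parts 2 and 3 of Lemma 2 show that $B$ equals a constant $B_0$ outside a set of measure $\lesssim\delta'$.

Let $g^*(t)$ be a point of $\{-1,1\}$ nearest to $g(t)+B_0$. Then $\chi_1=g^*(y+F(x))+O(\delta')$ and $\chi_3=f(x)+O(\delta')$. The identity $\chi_2=\chi_1\chi_3$ completes the proof. ∎

This proves Theorem 2.

### 2.4 Optimality and Branching

The building block is the branched twin of Kohn and Müller [KM]; see [CM] for general domains. We include the version that we need. For $\phi\in W_0^{1,\infty}(T)$, $s\in BV(T;\{-1,1\})$ and a vector $n$, put
$$
\mathcal E_T=\int_T|\nabla\phi-sn|^2+\eta\big(|\nabla s|(T)+\operatorname{Per}T\big).
$$

**Lemma 7.** *In each of the following cases there are $\phi,s$ with $|\nabla\phi|\lesssim1$ and the stated bound.*

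1. *If $T=(0,W)\times(0,L)$ with $L\ge\eta$ and $W\ge\eta^{1/3}L^{2/3}$, and $n=e_1$, then $\mathcal E_T\lesssim\eta^{2/3}WL^{1/3}$. Moreover, $s$ has mean zero on every horizontal cross-section.*
2. *If $T$ is a dilate by $\ell\ge\eta$ of a fixed convex polygon and $n\ne0$ is fixed, then $\mathcal E_T\lesssim\eta^{2/3}\ell^{4/3}$.*

*Proof.* For part 1, choose $w\sim\eta^{1/3}L^{2/3}$ with $w\le L$ and $W/w\in\mathbb N$. Put
$$
w_p=2^{-p}w,\qquad l_p=3^{-p}L/2,\qquad\phi_p(x)=\operatorname{dist}(x,w_p\mathbb Z),\qquad d=\min\{y,L-y\}.
$$
Let $p_*$ be the first index with $l_{p_*}\le w_{p_*}$. Then $l_{p_*}\sim w_{p_*}$. For $p<p_*$ and $l_{p+1}<d<l_p$, set
$$
\phi=\min\Big\{\phi_p,\ \phi_{p+1}+\frac{w_p}2\,\frac{d-l_{p+1}}{l_p-l_{p+1}}\Big\},\qquad s=\partial_x\phi .
$$
For $d<l_{p_*}$, set $\phi=\phi_{p_*}d/l_{p_*}$ and $s=\phi_{p_*}'$. Layer $p$ costs $\lesssim W(w_p^2/l_p+\eta l_p/w_p)$. These terms decay geometrically, with sum $\lesssim\eta^{2/3}WL^{1/3}$.

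For part 2, take a Whitney decomposition of $T$ into squares aligned with $n$. There are $\lesssim\ell/r$ squares of dyadic side $r$. On those with $r\ge\eta$, use part 1, multiplying $\phi$ by $|n|$. On the remainder, which has area $\lesssim\eta\ell$, put $\phi=0$ and $s=1$. The total cost is
$$
\lesssim\eta\ell+\sum_{r\lesssim\ell}(\ell/r)\,\eta^{2/3}r^{4/3}\lesssim\eta^{2/3}\ell^{4/3}.\qquad∎
$$

Call $(\partial_iu_j+\partial_ju_i)_{k=1,2,3}$ the *shear* of $u$. Suppose that $u$ is affine on $T\times\mathbb R$, with vanishing diagonal strain and with shear $\sigma e_l$, where $\sigma=\pm1$. This shear is the midpoint of two wells. The following modification keeps the boundary values of $u$ and costs $\lesssim\mathcal E_T$ per unit height. We call it *twinning* $T$.

| shear | $n$ | added to $u$ | $\chi$ |
|---|---|---|---|
| $(\sigma,0,0)$ | $(1,0)$ | $(0,\sigma\phi,\phi)$ | $(\sigma,s,\sigma s)$ |
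| $(0,\sigma,0)$ | $(0,1)$ | $(\sigma\phi,0,\phi)$ | $(s,\sigma,\sigma s)$ |
| $(0,0,\sigma)$ | $(\sigma,1)$ | $(0,0,\phi)$ | $(s,\sigma s,\sigma)$ |

*Proof of Proposition 1.* We estimate $E_{elast}+\eta E_{surf}=\eta^{2/3}E_\eta$.

**Step 1:** *A cross.* Let $H(0)=0$, with $H'(t)=0$ if $\operatorname{dist}(t,\mathbb Z)<\theta$ and $H'(t)=1$ otherwise. The displacement
$$
\big(H(y)-\tfrac y2,\ H(x)-\tfrac x2,\ H(x)+H(y)\big)
$$
has vanishing diagonal strain. Its shear is $(1,1,1)$ outside the stripes $\{H'(x)=0\}$ and $\{H'(y)=0\}$. It is $(1,0,0)$ on the vertical rectangles, $(0,1,0)$ on the horizontal rectangles, and $(0,0,-1)$ on the squares where the stripes cross.

Twinning the rectangles and squares periodically gives a planar configuration $(u^0,\chi^0)$. Since $\theta\ge\eta^{1/3}$, Lemma 7 bounds its energy by $C\theta\eta^{2/3}$.

On each vertical segment of $\varrho Q$ with $|x|>\theta$, both $\chi_1^0$ and $\chi_3^0$ equal $-1$ on a set of length exactly $\theta$. The symmetric statement holds on horizontal segments. This gives the lower bounds on the oscillations and on all $\Delta_i$. Up to errors $\lesssim\theta^2$,
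$$
\langle\chi^0\rangle=(1-2\theta,\ 1-2\theta,\ 1-4\theta).
$$
Hence $\Theta_1,\Theta_2\ge\theta$ for small $\theta$. This proves part 1.

**Step 2:** *Walls that terminate an inner laminate.* Choose $w\sim\eta^{1/4}$ with $1/(2w)\in\mathbb N$. On $0<x<\frac12$, let $F(0)=0$ and $F'=1_{(w,\frac12-w)}$, and put
$$
u=(0,F(x),c),\qquad c=\min\big\{\operatorname{dist}(y+F(x),2w\mathbb Z),\ x,\ \tfrac12-x\big\}.
$$
For $w<x<\frac12-w$, this is a stress-free laminate with $\chi_3=1$ and $\chi_1=\chi_2$. Its surface energy is $\lesssim\eta/w$.

In the two walls of width $w$, the function $c$ is affine on $\lesssim1/w$ triangles of size $w$ per period. On them the shear is $(\pm1,0,0)$ or $(0,\pm1,0)$. We twin these triangles. The total energy is
$$
\lesssim\frac\eta w+\frac1w\,\eta^{2/3}w^{4/3}\sim\eta^{3/4}.
$$

The displacement is constant on each of the planes $x=0$ and $x=\frac12$. On $-\frac12<x<0$ we can therefore attach a translated copy in which $y,z$ and $u_2,u_3$ are exchanged. We then continue periodically, adding constants to $u$.

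Away from the walls, $\chi_1=\chi_2$ oscillates with period $2w$ in $x+y$ for $x>0$, while $\chi_1=\chi_3$ oscillates in $x+z$ for $x<0$. Both oscillations have equal volume fractions. This gives the distance bounds in part 2. Moreover, $\langle\chi\rangle\to(0,\frac12,\frac12)$, so $(\Theta_1,\Theta_2,\Theta_3)\to(\frac14,\frac12,\frac12)$.

This proves part 2 and the upper bound in the scaling law. The lower bound follows from the second part of Theorem 2.

**Step 3:** *Folding the cross.* Use Step 1 with $\theta=1/(4p+2)\sim\eta^{1/6}$, where $p\in\mathbb N$. Let $g(t)=\operatorname{sgn}\sin(\pi t/(2\theta))$ and $G'=g$. With $\tilde g=g(u_3^0+t_0)$, define
$$
u=\big(u_1^0,\ u_2^0,\ G(u_3^0+t_0)\big),\qquad\chi=(\tilde g\chi_1^0,\ \tilde g\chi_2^0,\ \chi_3^0).
$$
This configuration is periodic, because $1-2\theta\in4\theta\mathbb Z$. For a.e. $t_0$ it has the same elastic energy as $(u^0,\chi^0)$. By the coarea formula, $t_0$ can be chosen so that $\tilde g$ has variation $\lesssim1/\theta$. The energy is therefore
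$$
\lesssim\theta\eta^{2/3}+\eta/\theta\sim\eta^{5/6}.
$$
Outside the stripes, we have in $\varrho Q$
$$
\chi_3=1,\qquad\chi_1=\chi_2=-\operatorname{sgn}(xy)\,g(x+y+t_0). \tag{17}
$$

Suppose that along a sequence $\eta\to0$ there are crossing twins $\chi^*$ with $\|\chi-\chi^*\|_{L^1(\varrho Q)}\to0$. In (1), the component $\chi_k^*$ is independent of $y_k$. Since $\chi_1$ oscillates in $x$ and $\chi_2$ oscillates in $y$, we must eventually have $k=3$.

By the symmetry of (17), assume $\chi_3^*=f(x)$ and $\chi_1^*=g^*(y+F(x))$. Then $f\to1$ in $L^1(-\varrho,\varrho)$, so $F(x)\to x$ uniformly. For typical $x'\in(\frac\varrho8,\frac\varrho4)$ and $x''\in(\frac{3\varrho}8,\frac\varrho2)$,
$$
\chi_1(x',t-F(x'))\,\chi_1(x'',t-F(x''))\to1\qquad\text{in }L^1(0,\varrho/2).
$$
By (17), outside a set of measure $\lesssim\theta$ this product equals
$$
\operatorname{sgn}(t-F(x'))\,\operatorname{sgn}(t-F(x''))\,\pi_\theta(t),
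$$
where $\pi_\theta$ is bounded and $4\theta$-periodic. So the mean of $\pi_\theta$ tends to $1$ on $(0,F(x'))$ and to $-1$ on $(F(x'),F(x''))$. Both intervals have length at least $\varrho/8-o(1)$, which contradicts the periodicity of $\pi_\theta$. This proves part 3. ∎
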